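\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem~\ref{th:monoid}}
\newtheorem*{thmB}{Theorem~\ref{th:whisker}}
\newtheorem*{thmC}{Theorem~\ref{th:nerve}}
\newtheorem*{thmD}{Theorem~\ref{th:ombas}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Ainf}{\ensuremath{A_\infty}}
\newcommand{\ombas}{\ensuremath{\Omega BAs}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\overline{T}}
\newcommand{\bD}{\pmb{\Delta}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Alg}{\mathsf{A_\infty\text{-}Alg}}
\newcommand{\runin}[1]{\medskip\noindent\textit{\textbf{#1.}}\ }

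\begin{document}

\title{Composing higher morphisms between \Ainf-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper answers Mazuir's question of whether the Kan complexes $\HOM(A,B)$ of higher morphisms between \Ainf-algebras form a simplicially enriched category. They do not. Over $\Z$, and over every commutative ring which is not a $\Q$-algebra, we exhibit an \Ainf-algebra $A$ with three generators such that $\HOM(A,A)$ carries no structure of simplicial monoid with unit $\id_A$. Over every nonzero ring, there is no enrichment in which post-composition with an \Ainf-morphism has its usual meaning. Strict associativity is the only axiom at fault: unital simplicial composition maps exist, and the $\HOM(A,B)$ are isomorphic to the right mapping spaces of an explicit $\infty$-category. We finally show that the simplicial set of higher morphisms between two \ombas-algebras maps to $\HOM(A,B)$ by a trivial Kan fibration, which proves a conjecture of Mazuir.
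\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\runin{Summary of earlier results}
Let $A$ and $B$ be \Ainf-algebras over a commutative ring $R$. Working over $R=\Z$, Mazuir~\cite{Maz2} organizes the \Ainf-morphisms from $A$ to $B$, their homotopies and all higher homotopies into the simplicial set
\[ \HOM(A,B)_n := \Hom_{\mathsf{dg\text{-}Cog}}\big(\bD^n\otimes \T(sA),\T(sB)\big)\ , \]
where $\bD^n$ is the dg-coalgebra of normalized chains on the $n$-simplex. His main algebraic theorem states that $\HOM(A,B)$ is a Kan complex, and he computes its homotopy groups. The Kan property is also part of the Maurer--Cartan theory of de Kleijn and Wierstra~\cite{dKW1,dKW2}, which was developed further by Milham and Rogers~\cite{MR}.

These results concern one pair $(A,B)$ at a time. Composition is understood if one allows other models. In characteristic zero, Dolgushev, Hoffnung and Rogers~\cite{DHR} obtain a simplicial category by using polynomial differential forms on the simplices. Le Grignou~\cite{LG2} produces $\infty$-categories from enrichments in dg-coalgebras and in cubical sets. Explicit $\infty$-categories of \Ainf-algebras have recently been constructed by Cazassus~\cite{Caz} and by Joyce~\cite{Joy}.

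\runin{Motivational question}
The following is left open in \cite[Part~2, Section~4]{Maz2}. \emph{Do there exist associative and unital simplicial maps
\[ \HOM(B,C)\times\HOM(A,B)\longrightarrow\HOM(A,C) \]
which extend the composition of \Ainf-morphisms?} Two candidates are examined there, of which the first fails and the second is left undecided. Joyce~\cite[Section~3.7]{Joy} reviews these attempts, and raises the possibility that $\HOM(A,B)$ is a mapping space of an $\infty$-category of \Ainf-algebras.

\runin{Outline of the present paper and main results}
In part~\ref{p:no} we answer the question in the negative. Our main theorem applies to $R=\Z$ and to all fields of positive characteristic. It makes no assumption on the form of the composition.

\begin{thmA}
Suppose that some prime $p$ is not invertible in $R$. There is an \Ainf-algebra $A$ over $R$, free of rank $3$ over $R/pR$ and with a single nonzero operation, such that $\HOM(A,A)$ admits no structure of simplicial monoid with unit $\id_A$. In particular the $\HOM(A,B)$ do not form a simplicial enrichment of $\Alg$.
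\end{thmA}

\noindent The algebra is designed so that $\HOM(A,A)$ has few simplices of low dimension and a nonzero $k$-invariant. The first property forces any associative product to be commutative on a copy of the $2$-sphere, and the second forbids this. The mechanism is related to the classical fact that a loop space need not be equivalent to a minimal simplicial group, for which see~\cite{Wu}.

A second argument, of Eckmann--Hilton type, works over all rings and with free modules of finite rank. It requires one natural compatibility.

\begin{thmB}
Let $R\neq 0$. The $\HOM(A,B)$ do not form a simplicial enrichment of $\Alg$ in which post-composition with \Ainf-morphisms is the usual one.
\end{thmB}

\noindent The closest impossibility results that we know concern tensor products. Markl and Shnider~\cite{MS} rule out a strictly associative tensor product of \Ainf-algebras, and Laplante-Anfossi and Mazuir~\cite{LAM} rule out a strictly functorial tensor product of \Ainf-morphisms.

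In part~\ref{p:yes} we show that only strict associativity fails. Unital simplicial composition maps exist (Proposition~\ref{prop:comp}), and Mazuir's theorem admits the following strengthening.

\begin{thmC}
Over any commutative ring there is an explicit $\infty$-category $\cN$, whose vertices are the \Ainf-algebras and whose edges are the \Ainf-morphisms, with isomorphisms of simplicial sets $\Hom^{\mathrm R}_{\cN}(A,B)\cong\HOM(A,B)$.
\end{thmC}

\noindent The construction of $\cN$ is not ours: it is the coalgebraic, or cubical, coherent nerve of \cite{LG2,KV}. What we add is the identification of its mapping spaces, together with a direct proof over any ring. We do not compare $\cN$ with the $\infty$-categories of \cite{Caz,Joy}.

Finally, Mazuir conjectures in \cite[Conjecture~1]{Maz2} that the higher morphisms between two \ombas-algebras, which are the structures he constructs in Morse theory, form an $\infty$-category. We prove more.

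\begin{thmD}
For \ombas-algebras $A$ and $B$, the comparison map $\HOM_{\ombas}(A,B)\to\HOM(A,B)$ is a trivial Kan fibration. In particular $\HOM_{\ombas}(A,B)$ is a Kan complex, with the same homotopy groups as $\HOM(A,B)$.
\end{thmD}

\noindent We do not know whether the compatibility assumption of Theorem~\ref{th:whisker} can be removed when $R$ is a $\Q$-algebra. This is discussed in section~\ref{s:towards}.

\part{The $\HOM$-simplicial sets do not form a simplicial category}\label{p:no}

\section{Recollections and definitions}

\subsection{Conventions}
Graded $R$-modules are $\Z$-graded and otherwise arbitrary, and they belong to a fixed universe. Differentials have degree $+1$ and the Koszul sign rule is in force. An \Ainf-algebra $A$ is given by a codifferential $D_A$ on the reduced tensor coalgebra $\T(sA)$, or equivalently by its components $b_m:(sA)^{\otimes m}\to sA$, $m\geqslant1$, of degree $+1$. No unit is assumed. The category of \Ainf-algebras and \Ainf-morphisms is denoted $\Alg$.

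For a simplicial set $Y$, we write $C(Y)$ for its normalized chains with the Alexander--Whitney coproduct, an $n$-simplex having degree $-n$. Thus $\bD^n=C(\Delta^n)$. The coboundary of a cochain is $\delta c=c\circ\partial$. A vertex of a simplicial set is identified with its degeneracies.

\subsection{Morphisms parametrized by a dg-coalgebra}

\begin{definition}
Let $(K,\partial)$ be a coassociative counital dg-coalgebra. A \emph{$K$-morphism} from $A$ to $B$ is a morphism of dg-coalgebras $F:K\otimes\T(sA)\to\T(sB)$.
\end{definition}

A morphism of graded coalgebras $F:K\otimes\T(sA)\to\T(sB)$ is the same as its projection $f$ to $sB$, which is an arbitrary map of degree $0$. Indeed $F=\sum_{s\geqslant1}f^{\otimes s}\Delta^{(s)}$, where $\Delta^{(s)}$ is the iterated coproduct with $s$ outputs. It commutes with the differentials if and only if
\begin{equation}\label{eq:morph}
f(\partial\kappa\otimes w)+(-1)^{|\kappa|}f(\kappa\otimes D_Aw)=\sum_{s\geqslant1}b_s\,f^{\otimes s}\Delta^{(s)}(\kappa\otimes w)
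\end{equation}
for all $\kappa\in K$ and $w\in\T(sA)$.

An \Ainf-morphism is a $K$-morphism for $K=R$, and an $n$-simplex of $\HOM(A,B)$ is a $\bD^n$-morphism. Since $C(Y)$ is the colimit of the $\bD^n$ over the simplices of $Y$,
\begin{equation}\label{eq:rep}
\{\text{simplicial maps }Y\to\HOM(A,B)\}=\{C(Y)\text{-morphisms from $A$ to $B$}\}\ .
\end{equation}
Suppose that $sA$ and $sB$ have finite homogeneous bases. For a word $w$ in the basis of $sA$ and a basis element $t$ of $sB$, the coefficient of $t$ in $f(-\otimes w)$ is a normalized cochain on $Y$ of degree $|w|-|t|$. The coefficient of $t$ in \eqref{eq:morph} is then an equation between cochains of degree $|w|-|t|+1$, in which the coproduct of $C(Y)$ gives rise to cup products.

A morphism of dg-coalgebras $\phi:K'\to K$ pulls a $K$-morphism $F$ back to a $K'$-morphism $\phi^*F$. A $K$-morphism $F$ from $A$ to $B$ and an $L$-morphism $G$ from $B$ to $C$ compose to the $(K\otimes L)$-morphism
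\[ G\circ F:\ K\otimes L\otimes\T(sA)\cong L\otimes K\otimes\T(sA)\xrightarrow{\id\otimes F}L\otimes\T(sB)\xrightarrow{G}\T(sC)\ . \]
This operation is associative, unital, and natural in $K$ and $L$. For $L=R$ and $K=R$ respectively, it gives the \emph{usual} post-composition and pre-composition of higher morphisms with \Ainf-morphisms.

\subsection{Simplicial enrichments}

\begin{definition}\label{def:enr}
A \emph{simplicial enrichment} of $\Alg$ by the $\HOM(A,B)$ is a family of simplicial maps
\[ \HOM(B,C)\times\HOM(A,B)\longrightarrow\HOM(A,C)\ ,\qquad (G,F)\longmapsto G\cdot F\ , \]
which is associative, has the vertices $\id_A$ as units, and is the composition of \Ainf-morphisms on vertices. We say that \emph{post-composition is the usual one} if $G\cdot F=G\circ F$ whenever $G$ is a vertex.
\end{definition}

\noindent Simplicial sets of the same kind appear in~\cite{LG1} under the name of nonsymmetric simplicial enrichments. For us, as in~\cite{Maz2}, an enrichment always includes an associative composition.

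\section{A $\HOM$-simplicial set which is not a simplicial monoid}

\begin{theorem}\label{th:monoid}
Suppose that some prime $p$ is not invertible in $R$. There is an \Ainf-algebra $A$ over $R$, free of rank $3$ over $R/pR$ and with a single nonzero operation, such that $\HOM(A,A)$ admits no structure of simplicial monoid with unit $\id_A$. In particular the $\HOM(A,B)$ do not form a simplicial enrichment of $\Alg$.
\end{theorem}

\subsection{The algebra $A$}
Set $k:=R/pR$, which is a nonzero ring. Tensor products and linear maps of $k$-modules are the same over $R$ and over $k$, so we may work over $k$. Choose a power $q\geqslant3$ of $p$ and set $N:=2q-1$. Let $sA$ be the free $k$-module on three elements $x,y,z$ of degrees
\[ |x|=-4q-2\ ,\qquad |y|=-4q\ ,\qquad |z|=q|x|+(q-1)|y|+1\ . \]
Set $b_m=0$ for $m\neq N$. For a word $w$ of length $N$, set
\[ b_N(w):=\begin{cases} z&\text{if $w$ consists of $q$ letters $x$ and $q-1$ letters $y$, in any order,}\\ 0&\text{otherwise.}\end{cases} \]
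This operation has degree $+1$. It takes values in $kz$ and vanishes on the words containing $z$, so the \Ainf-equations hold.

Let $\mathcal W$ be the set of nonempty words $w$ in $x$ and $y$ which have either length $<N$, or length $N$ and at least $q$ letters $y$.

\begin{lemma}\label{lem:descr}
The simplicial maps $Y\to\HOM(A,A)$ sending all vertices to $\id_A$ correspond, naturally in $Y$, to the families of normalized cochains
\[ u\in C^2(Y;k)\ ,\qquad c_w\in C^{|w|-|z|}(Y;k)\quad(w\in\mathcal W) \]
such that
\[ \delta u=0\ ,\qquad \delta c_{y^N}=u^q\ ,\qquad \delta c_w=0\ \text{ for $w\neq y^N$.} \]
Each $c_w$ has degree $1$, $3$ or at least $5$, and $c_{y^N}$ has degree $2q-1\geqslant5$.
\end{lemma}

\begin{proof}
By \eqref{eq:rep} we have to solve \eqref{eq:morph}. A pair $(w,t)$ contributes a cochain only if $|w|-|t|\geqslant0$, and an equation only if $|w|-|t|\geqslant-1$. We list these pairs.

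Let $t\in\{x,y\}$. If $w=z$ or $w$ has length at least $2$, then $|w|-|t|\leqslant-4q+2$. Moreover $|x|-|y|=-2$. This leaves $(x,x)$, $(y,y)$, and the pair $(y,x)$, which gives a cochain $u$ of degree $2$.

Let $t=z$. The only word containing $z$ which contributes is $w=z$. If $w$ is a word of length $\ell$ in $x$ and $y$ with $j$ letters $y$, then
\[ |w|-|z|=4q(N-\ell)-2(\ell-j)+2q-1\ . \]
This is $<-1$ for $\ell>N$, it is $2(j-q)+1$ for $\ell=N$, and it is at least $2q+3$ for $\ell<N$. We obtain the cochains $c_w$, $w\in\mathcal W$, with the announced degrees.

The condition on vertices says that the three $0$-cochains attached to $(x,x)$, $(y,y)$ and $(z,z)$ are constant equal to $1$. On a word of length $<N$ the operation $b_N$ does not enter \eqref{eq:morph}, which therefore says that the corresponding cochain is closed.

It remains to treat the words $w$ of length $N$ in $x$ and $y$ with $j\geqslant q-1$ letters $y$. On the right-hand side of \eqref{eq:morph}, $f$ is applied to each letter separately. A nonzero term arises by keeping $q-1$ of the letters $y$ and turning the other ones into $x$, each at the cost of a factor $u$. All degrees involved are even, so there are no signs. For $j=q-1$ the equation is $1=1$. For $q\leqslant j\leqslant N$ we have $D_Aw=0$, and the equation is
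\[ \delta c_w=\binom{j}{q-1}u^{j-q+1}\ . \]
In $\mathbb F_p[\tau]$ we have $(1+\tau)^j=(1+\tau^q)(1+\tau)^{j-q}$. Hence $\binom{j}{q-1}\equiv\binom{j-q}{q-1}$ modulo $p$, which is $0$ for $q\leqslant j<N$ and $1$ for $j=N$.
\end{proof}

\subsection{A forced commutativity}
Let $S:=\Delta^2/\partial\Delta^2$. Write $*$ for its vertex, $\sigma$ for its non-degenerate $2$-simplex, and $\iota$ for the $2$-cocycle with $\iota(\sigma)=1$. Let $\mathsf{sw}$ be the involution of $S\times S$ exchanging the two factors.

\begin{lemma}\label{lem:sym}
Let $\varphi:S\times S\to\HOM(A,A)$ be a simplicial map which sends the vertex to $\id_A$ and satisfies $\varphi(\sigma,*)=\varphi(*,\sigma)$. Then $\varphi\circ\mathsf{sw}=\varphi$.
\end{lemma}

\begin{proof}
We show that the cochains $u$ and $c_w$ of $\varphi$ are invariant under $\mathsf{sw}$. The simplicial set $S\times S$ has dimension $4$ and no non-degenerate edge. Its non-degenerate $2$-simplices are $(\sigma,*)$, $(*,\sigma)$ and $(\sigma,\sigma)$, and the last one is fixed by $\mathsf{sw}$. A normalized $2$-cochain is thus invariant as soon as it takes the same value on the first two. This applies to $u$.

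The $c_w$ of degree $1$ or $\geqslant5$ vanish. If $c_w$ has degree $3$, it is a cocycle by Lemma~\ref{lem:descr}. As $H^3(S^2\times S^2;k)=0$, we have $c_w=\delta a$ for some $2$-cochain $a$. After subtracting from $a$ multiples of the cocycles $\mathrm{pr}_1^*\iota$ and $\mathrm{pr}_2^*\iota$, we may assume that $a(\sigma,*)=a(*,\sigma)=0$. Then $a$ is invariant, and so is $c_w$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:monoid}}
Suppose that $\HOM(A,A)$ is a simplicial monoid with unit $\id_A$. By Lemma~\ref{lem:descr}, the cochains $u=\iota$ and $c_w=0$ define a map $g:S\to\HOM(A,A)$. By the unit axiom, the map $(\alpha,\beta)\mapsto g(\alpha)\cdot g(\beta)$ satisfies the assumptions of Lemma~\ref{lem:sym}. Hence
\[ g(\alpha)\cdot g(\beta)=g(\beta)\cdot g(\alpha)\qquad\text{for all $n$ and all $\alpha,\beta\in S_n$.} \]
By associativity, $(\alpha_1,\dots,\alpha_q)\mapsto g(\alpha_1)\cdots g(\alpha_q)$ is then invariant under the symmetric group $\Sigma_q$. It descends to a simplicial map
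\[ Y:=S^{\times q}/\Sigma_q\longrightarrow\HOM(A,A)\ , \]
which sends the vertex to $\id_A$ and restricts to $g$ along $\alpha\mapsto(\alpha,*,\dots,*)$. By Lemma~\ref{lem:descr}, $Y$ carries a $2$-cocycle $u$ which restricts to $\iota$ on $S$ and such that $u^q$ is a coboundary.

Geometric realization commutes with finite products and with colimits, so $|Y|$ is the $q$-th symmetric product of $S^2$. This space is $\mathbb{CP}^q$, in which $|S|$ is a projective line \cite[Section~4.K]{Hat}. The class $[u]$ is therefore a generator of the ring $H^*(\mathbb{CP}^q;k)=k[h]/(h^{q+1})$, and $[u]^q\neq0$. This is a contradiction. \qed

\medskip
For $R=\Z$ one may take $p=q=3$. The only nonzero operation of $A$ then has arity $5$, and the contradiction involves only simplices of dimension at most $6$.

\section{An obstruction over every ring}

\begin{theorem}\label{th:whisker}
Let $R\neq 0$. The $\HOM(A,B)$ do not form a simplicial enrichment of $\Alg$ in which post-composition with \Ainf-morphisms is the usual one. This is already the case for the full subcategory of free graded modules of rank at most $2$ with zero operations.
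\end{theorem}

\subsection{Higher morphisms as power series}
For an even integer $d$, let $L_d$ be the \Ainf-algebra with zero operations such that $sL_d$ is free on one element of degree $d$. Let $A:=L_0\oplus L_2$, and write $\xi$ and $\eta$ for the basis elements of $sA$, of degrees $0$ and $2$. By \eqref{eq:morph}, an $n$-simplex of $\HOM(A,L_d)$ is a formal series
\[ f=\sum_w f_w\,w \]
over the nonempty words in $\xi$ and $\eta$, where $f_w$ is a normalized cocycle of degree $|w|-d$ on $\Delta^n$. An $n$-simplex of $\HOM(A,L_d\oplus L_{d'})$ is a pair $(f,g)$ of such series. For instance $\id_A=(\xi,\eta)$.

Let $M:L_d\oplus L_{d'}\to L_{d+d'}$ be the \Ainf-morphism which sends the word formed by the first generator followed by the second one to the generator, and all other words to $0$. Then
\[ M\circ(f,g)=fg:=\sum_{w,w'}(f_w\cup g_{w'})\,ww'\ . \]
There are no signs, as all degrees are even.

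\subsection{Proof of Theorem~\ref{th:whisker}}
Suppose that such an enrichment exists, and let $F\in\HOM(A,A)_n$. For every \Ainf-morphism $G$, associativity gives $(G\circ f)\cdot F=G\circ(f\cdot F)$. Taking for $G$ the two projections of $L_d\oplus L_{d'}$, we get $(f,g)\cdot F=(f\cdot F,g\cdot F)$. Taking $G=M$, we then get
\begin{equation}\label{eq:mult}
(fg)\cdot F=(f\cdot F)(g\cdot F)\ .
\end{equation}

Let $n=4$. Let $u$ and $v$ be the pullbacks of the top cochain of $\Delta^2$ along the maps $\Delta^4\to\Delta^2$ given on vertices by $(0,1,2,2,2)$ and $(0,0,0,1,2)$. The cocycle $u$ equals $1$ on the faces $[0<1<r]$, the cocycle $v$ equals $1$ on the faces $[r<3<4]$, and they vanish elsewhere. Their supports are disjoint, and on the top face of $\Delta^4$
\begin{equation}\label{eq:noncomm}
u\cup v=1\ ,\qquad v\cup u=0\ .
\end{equation}
Set
\[ F:=(\xi+v\eta,\ \eta)\in\HOM(A,A)_4\ ,\qquad f:=u\xi\in\HOM(A,L_{-2})_4\ ,\qquad h:=f\cdot F\ . \]

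We claim that $h_\xi=u$. Let $J$ be a $2$-face of $\Delta^4$. If $v(J)=0$, then $F|_J$ is the vertex $\id_A$, so $h|_J=f|_J$. Otherwise $u(J)=0$, so $f|_J$ is the zero \Ainf-morphism and $h|_J=0\circ F|_J=0=f|_J$. This proves the claim.

The series $\xi$ is a vertex, namely the first projection of $A$, so $\xi\cdot F=\xi+v\eta$. As $f\xi=u\,\xi\xi=\xi f$, equation \eqref{eq:mult} gives
\[ h\,(\xi+v\eta)=(\xi+v\eta)\,h\ . \]
The coefficients of the word $\xi\eta$ give $u\cup v=h_\eta$. Those of $\eta\xi$ give $h_\eta=v\cup u$. This contradicts \eqref{eq:noncomm}. \qed

\part{The $\HOM$-simplicial sets are the mapping spaces of an $\infty$-category}\label{p:yes}

\section{An extension lemma and composition maps}

\subsection{The extension lemma}
The following lemma is a form of the usual induction on arity.

\begin{lemma}\label{lem:ext}
Let $K_0\subset K$ be a sub-dg-coalgebra. Suppose that $K=K_0\oplus Q$ as a complex, with $Q$ contractible. Then every $K_0$-morphism from $A$ to $B$ extends to a $K$-morphism.
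\end{lemma}

\begin{proof}
Choose $h$ with $\partial h+h\partial=\id_Q$, and let $U$ be the image of the idempotent $h\partial$. Then $Q=U\oplus\partial U$, and $\partial$ is injective on $U$. The map $f$ is given on $K_0\otimes\T(sA)$. Set $f=0$ on $U\otimes\T(sA)$. For $\kappa\in U$ and $w\in(sA)^{\otimes m}$, define by induction on $m$
\[ f(\partial\kappa\otimes w):=\sum_{s\geqslant2}b_s\,f^{\otimes s}\Delta^{(s)}(\kappa\otimes w)\ . \]
The right-hand side only involves the values of $f$ in arity $<m$. By construction, \eqref{eq:morph} holds for $\kappa\in K_0\oplus U$.

Let $F$ be the morphism of graded coalgebras defined by $f$, and $d$ the differential of $K\otimes\T(sA)$. The map $E:=D_BF-Fd$ satisfies $D_BE+Ed=0$. It is an $(F,F)$-coderivation, so that, writing $\epsilon$ for its projection to $sB$,
\[ E=\sum_{i,j\geqslant0}(f^{\otimes i}\otimes\epsilon\otimes f^{\otimes j})\Delta^{(i+1+j)}\ . \]
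We know that $\epsilon$ vanishes on $(K_0\oplus U)\otimes\T(sA)$. Assume that $\epsilon=0$ in arities $<m$. Then $E=\epsilon$ in arities $\leqslant m$, and in particular $E$ vanishes on $U\otimes(sA)^{\otimes\leqslant m}$. For $\kappa\in U$ and $w\in(sA)^{\otimes m}$ we deduce
\[ E(\partial\kappa\otimes w)=-D_BE(\kappa\otimes w)-(-1)^{|\kappa|}E(\kappa\otimes D_Aw)=0\ . \]
Thus $\epsilon=0$ in arity $m$, and $E=0$ by induction.
\end{proof}

For any horn $\Lambda^n_k\subset\Delta^n$, the top face of $\Delta^n$ and its boundary span a contractible complement of $C(\Lambda^n_k)$ in $\bD^n$. We recover the known Kan property, over any ring.

\begin{corollary}\label{cor:kan}
The simplicial set $\HOM(A,B)$ is a Kan complex.
\end{corollary}

\noindent The proof of Lemma~\ref{lem:ext} applies unchanged to \Ainf-categories, with a fixed map on objects and with words of composable morphisms. The simplicial sets of higher \Ainf-functors are thus Kan complexes as well, as expected in \cite[Part~2, Section~3.1]{Maz2}.

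\subsection{Composition maps}
We use two classical properties of the shuffle map $\nabla:C(X)\otimes C(Y)\to C(X\times Y)$. It is a morphism of dg-coalgebras \cite[Section~17]{EM}. The Alexander--Whitney map $\mathrm{AW}$ satisfies $\mathrm{AW}\circ\nabla=\id$, and $\nabla\circ\mathrm{AW}$ is chain homotopic to the identity \cite[Section~2]{EML}.

\begin{proposition}\label{prop:comp}
There exist simplicial maps $\mu:\HOM(B,C)\times\HOM(A,B)\to\HOM(A,C)$ such that $\mu(G,F)=G\circ F$ whenever $F$ or $G$ is a vertex. They satisfy all the conditions of Definition~\ref{def:enr} except associativity.
\end{proposition}

\begin{proof}
Set $X:=\HOM(A,B)$ and $Y:=\HOM(B,C)$. By \eqref{eq:rep}, the identity maps of $X$ and $Y$ define a $C(X)$-morphism and a $C(Y)$-morphism. Their composite is a $(C(X)\otimes C(Y))$-morphism from $A$ to $C$. The map $\nabla$ embeds $C(X)\otimes C(Y)$ as a sub-dg-coalgebra of $C(X\times Y)$, with contractible complement $\ker\mathrm{AW}$. By Lemma~\ref{lem:ext} the composite extends to a $C(X\times Y)$-morphism, that is, to a simplicial map $X\times Y\to\HOM(A,C)$. For a vertex $F$ of $X$, the restriction of $\nabla$ to $F\otimes C(Y)$ is the canonical identification with $C(\{F\}\times Y)$, and similarly for a vertex of $Y$. This gives the stated formula.
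\end{proof}

\section{The $\infty$-category $\cN$}

\subsection{Cubical coalgebras}
Let $\mathbb I:=\bD^1$, with basis $[0]$, $[1]$, $e:=[0<1]$ and counit $\varepsilon$. The shuffle map, followed by the map induced by $\max:\Delta^1\times\Delta^1\to\Delta^1$, is a morphism of dg-coalgebras $\mathbb I\otimes\mathbb I\to\mathbb I$. This product is associative with unit $[0]$, and it satisfies $e\,e=0$ and $[1]\,a=a\,[1]=\varepsilon(a)[1]$.

For integers $i\leqslant j$, let $K_{ij}$ be the tensor product of copies of $\mathbb I$ indexed by the integers $i<l<j$, in increasing order. Thus $K_{ii}=K_{i,i+1}=R$. We call \emph{cells} the tensor products of basis elements, and write $a_l$ for the factor of index $l$ of a cell $a$. We need two families of morphisms of dg-coalgebras.
\begin{enumerate}[label=(\roman*)]
\item For $i\leqslant l\leqslant j$, the map $\gamma:K_{il}\otimes K_{lj}\to K_{ij}$ is $a\otimes a'\mapsto a\otimes[1]\otimes a'$ if $i<l<j$, and the canonical isomorphism otherwise.
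\item For a nondecreasing map $\theta:[m]\to[n]$, the map $\theta_*:K_{ij}\to K_{\theta i,\theta j}$ applies $\varepsilon$ to the factors $l$ such that $\theta l\in\{\theta i,\theta j\}$. For $\theta i<r<\theta j$, it places in position $r$ the product of the factors $l$ such that $\theta l=r$, an empty product being $[0]$.
\end{enumerate}
The maps $\theta_*$ are functorial in $\theta$, because the product is associative and unital and $\varepsilon$ is multiplicative. The relation $[1]\,a=a\,[1]=\varepsilon(a)[1]$ gives $\theta_*\gamma=\gamma(\theta_*\otimes\theta_*)$. The following therefore defines a simplicial set.

\begin{definition}
An $n$-simplex of $\cN$ consists of \Ainf-algebras $A_0,\dots,A_n$ and of $K_{ij}$-morphisms $F_{ij}$ from $A_i$ to $A_j$, for $i\leqslant j$, such that $F_{ii}=\id$ and
\begin{equation}\label{eq:nerve}
\gamma^*F_{ij}=F_{lj}\circ F_{il}\qquad\text{for $i<l<j$.}
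\end{equation}
A nondecreasing map $\theta$ acts by $(\theta^*F)_{ij}:=(\theta_*)^*F_{\theta i,\theta j}$.
\end{definition}

\noindent The vertices of $\cN$ are the \Ainf-algebras and its edges are the \Ainf-morphisms. A $2$-simplex is an \Ainf-homotopy from $F_{02}$, restricted to $[0]$, to $F_{12}\circ F_{01}$.

Recall from \cite[Section~1.2.2]{Lur} that the $n$-simplices of the right mapping space $\Hom^{\mathrm R}_{\cN}(A,B)$ are the $(n+1)$-simplices of $\cN$ whose last vertex is $B$ and whose face $[0<\dots<n]$ is constant at $A$.

\begin{theorem}\label{th:nerve}
The simplicial set $\cN$ is an $\infty$-category, and for all $A$ and $B$ there is an isomorphism of simplicial sets $\Hom^{\mathrm R}_{\cN}(A,B)\cong\HOM(A,B)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:nerve}}

\subsubsection{Inner horns}
Consider a map $\Lambda^n_k\to\cN$ with $0<k<n$. Its faces $\partial_0$ and $\partial_n$ provide all the $A_i$, all the $F_{ij}$ with $(i,j)\neq(0,n)$, and the relations \eqref{eq:nerve} for these pairs. We have to construct $F_{0n}$. It is prescribed on the following facets of the cube $K_{0n}$:
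\begin{enumerate}[label=(\roman*)]
\item on $\{a_l=[1]\}$, for $0<l<n$, it must be $F_{ln}\circ F_{0l}$;
\item on $\{a_l=[0]\}$, for $0<l<n$ and $l\neq k$, it must be the component of the face $\partial_l$ joining its first and last vertices.
\end{enumerate}
These prescriptions agree on intersections. For two facets of type (i), this follows from \eqref{eq:nerve} and the associativity of $\circ$. For two facets of type (ii), it is the compatibility of the faces of the horn. For $\{a_l=[0]\}$ and $\{a_{l'}=[1]\}$, it is the relation \eqref{eq:nerve} of the face $\partial_l$ at the vertex $l'$. They thus define a $K_0$-morphism, where $K_0\subset K_{0n}$ is the sub-dg-coalgebra spanned by the cells of these facets.

Only two cells are missing from $K_0$: the top cell $a=e\otimes\dots\otimes e$, and the top cell of the facet $\{a_k=[0]\}$. The latter has coefficient $\pm1$ in $\partial a$. Hence $a$ and $\partial a$ span a contractible complement of $K_0$, and Lemma~\ref{lem:ext} provides $F_{0n}$.

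\subsubsection{Mapping spaces}
An $n$-simplex of $\Hom^{\mathrm R}_{\cN}(A,B)$ is a family of $K_{i,n+1}$-morphisms $F_i:=F_{i,n+1}$ from $A$ to $B$, for $0\leqslant i\leqslant n$, such that
\begin{equation}\label{eq:right}
F_i(a\otimes[1]\otimes a'\otimes w)=\varepsilon(a)\,F_l(a'\otimes w)
\end{equation}
for $i<l\leqslant n$, $a\in K_{il}$ and $a'\in K_{l,n+1}$.

We use the classical collapse of the cube onto the simplex. Consider the nondecreasing map $\{0<1\}^{\{i+1,\dots,n\}}\to[n]$ sending a point to the largest index at which its coordinate is $1$, and to $i$ if there is none. Composing the iterated shuffle map with the induced map on chains gives a morphism of dg-coalgebras $\pi_i:K_{i,n+1}\to\bD^n$.

Let $a$ be a cell of $K_{i,n+1}$. Let $l$ be the largest index with $a_l=[1]$, or $l=i$ if there is none, and let $r_1<\dots<r_t$ be the indices with $a_r=e$. A shuffle has non-degenerate image only if all the $r_\nu$ exceed $l$ and are taken in increasing order. Therefore
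\[ \pi_i(a)=\begin{cases}[l<r_1<\dots<r_t]&\text{if $r_\nu>l$ for all $\nu$,}\\ 0&\text{otherwise.}\end{cases} \]
In particular $\pi_0$ is surjective, and $\pi_i(a\otimes[1]\otimes a')=\varepsilon(a)\pi_l(a')$ when the displayed $[1]$ is in position $l$. For every $\bD^n$-morphism $H$, the family $F_i:=\pi_i^*H$ thus satisfies \eqref{eq:right}.

Conversely, let $(F_i)$ satisfy \eqref{eq:right}. For a face $I=[l<r_1<\dots<r_t]$, let $a_I\in K_{l,n+1}$ be the cell with $e$ in the positions $r_\nu$ and $[0]$ elsewhere, and set $H(I\otimes w):=F_l(a_I\otimes w)$. Applying \eqref{eq:right} at the last factor $[1]$ of a cell shows that $F_i=H(\pi_i\otimes\id)$ for all $i$. Now $F_0$ and $\pi_0\otimes\id$ are morphisms of dg-coalgebras, and the latter is surjective. It follows that $H$ is a morphism of dg-coalgebras, and that it is unique.

It remains to check that this bijection is simplicial. A nondecreasing map $\theta:[m]\to[n]$ acts on $\Hom^{\mathrm R}_{\cN}(A,B)$ through its extension $\hat\theta$ with $\hat\theta(m+1)=n+1$. For a face $I$ of $\Delta^m$, the definition of $\hat\theta_*$ gives $\hat\theta_*(a_I)=a_{\theta(I)}$ if $\theta$ is injective on $I$, and $\hat\theta_*(a_I)=0$ otherwise. This is the action of $\theta$ on normalized chains. \qed

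\medskip
By \cite[Section~2.2.4]{Lur}, it follows that the $\HOM(A,B)$ are weakly equivalent to the mapping spaces of a simplicial category. The obstructions of part~\ref{p:no} thus belong to the simplicial sets themselves, and not to their homotopy types.

\section{Higher morphisms between \ombas-algebras}

\subsection{Recollections}
For \ombas-algebras $A$ and $B$, an $n$-simplex of $\HOM_{\ombas}(A,B)$ is a morphism of dg operadic bimodules from $\mathcal M^n:=n\text{-}\ombas\text{-}\mathrm{Morph}$ to $\Hom(A,B)$. We need the following facts from \cite{Maz1} and \cite[Part~1, Sections~3 and~4.4]{Maz2}. Let $W_m$ be the free abelian group on the oriented gauged stable ribbon trees of arity $m$, a change of orientation acting by a sign.
\begin{enumerate}[label=(\alph*)]
\item As a graded bimodule, $\mathcal M^n$ is freely generated by the elements $I\otimes t$, where $I$ is a face of $\Delta^n$ and $t$ runs over a basis of $W_m$, $m\geqslant1$. Its differential is
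\[ \partial(I\otimes t)=\partial I\otimes t+(-1)^{|I|}I\otimes\partial_0t+\rho(I,t)\ . \]
Here $\partial_0:W_m\to W_m$ collects the (int-collapse) and (gauge-vertex) terms. The remainder $\rho(I,t)$ collects the breaking terms, and only involves generators $I'\otimes t'$ with $I'\subset I$ and $t'$ of arity $<m$.
\item The complex $(W_m,\partial_0)$ is the cellular chain complex of the pair $(J_m,\partial J_m)$, where the multiplihedron $J_m$ carries its \ombas-cell decomposition. The sum $\omega_m$ of the canonically oriented top cells is its fundamental cycle.
\item The assignment $f_I^{(m)}\mapsto I\otimes\omega_m$ defines a morphism $\chi$ of cosimplicial dg $(\Ainf,\Ainf)$-bimodules from $n\text{-}\Ainf\text{-}\mathrm{Morph}$ to $\mathcal M^n$.
\end{enumerate}
The \emph{comparison map} $\HOM_{\ombas}(A,B)\to\HOM(A,B)$ is pre-composition with $\chi$.

\begin{theorem}\label{th:ombas}
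For \ombas-algebras $A$ and $B$, the comparison map $\HOM_{\ombas}(A,B)\to\HOM(A,B)$ is a trivial Kan fibration. In particular $\HOM_{\ombas}(A,B)$ is a Kan complex, with the same homotopy groups as $\HOM(A,B)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:ombas}}
Since $J_m$ is a ball, (b) shows that $W_m$ is a finite complex of free abelian groups whose homology is $\Z\,[\omega_m]$. It therefore splits as
\[ W_m=\Z\,\omega_m\oplus U_m\oplus\partial_0U_m\ , \]
with $\partial_0$ injective on $U_m$.

Consider a lifting problem for $\partial\Delta^n\subset\Delta^n$, $n\geqslant0$, and write $T$ for the top face of $\Delta^n$. We are given a dg morphism $\varphi$ on the sub-bimodule of $\mathcal M^n$ generated by the $I\otimes t$ with $I\neq T$. We are also given an $n$-\Ainf-morphism $f$ which agrees with $\varphi\chi$ on the proper faces. Extend $\varphi$ to a morphism of graded bimodules on $\mathcal M^n$ as follows. Set
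\[ \varphi(T\otimes\omega_m):=f_T^{(m)}\ ,\qquad\varphi(T\otimes t):=0\quad\text{for $t\in U_m$.} \]
Then define $\varphi(T\otimes\partial_0t)$, for $t\in U_m$, by the condition $\varphi(\partial(T\otimes t))=0$. By (a) this determines it, by induction on $m$. We have $\varphi\chi=f$, because these two morphisms of graded bimodules agree on generators.

The elements of $\mathcal M^n$ on which $\varphi$ commutes with the differentials form a sub-bimodule $Z$, which is stable under $\partial$. It contains the $I\otimes t$ with $I\neq T$ by assumption, and $T\otimes U_m$ by construction. It contains $T\otimes\omega_m=\chi(f_T^{(m)})$, because $\chi$ and $f=\varphi\chi$ both commute with the differentials. Assume that $Z$ contains all generators of arity $<m$, and let $t\in U_m$. Then
\[ (-1)^nT\otimes\partial_0t=\partial(T\otimes t)-\partial T\otimes t-\rho(T,t)\in Z\ . \]
By induction $Z=\mathcal M^n$, and $\varphi$ solves the lifting problem. The last assertion of the theorem follows from Corollary~\ref{cor:kan}. \qed

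\section{Towards characteristic zero}\label{s:towards}

Theorem~\ref{th:monoid} settles the question of \cite{Maz2} as it was posed, for arbitrary dg-$\Z$-modules. Over a $\Q$-algebra, or if one restricts to free $\Z$-modules, we have only proved Theorem~\ref{th:whisker}. In these two settings we have not excluded an enrichment which changes the way \Ainf-morphisms act on higher morphisms by post-composition.

The proof of Theorem~\ref{th:monoid} rests on a nonzero $k$-invariant in the identity component of $\HOM(A,A)$. This component is an H-space by Proposition~\ref{prop:comp}, and the $k$-invariants of a rational H-space vanish. The following problem thus calls for a different obstruction.

\runin{Problem}
Over a field of characteristic zero, do the $\HOM(A,B)$ form a simplicial enrichment of $\Alg$ in which post-composition is not the usual one?

\end{document}
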